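\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,cite}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\setsep{:\;}
\def\en{\mathbb{N}}
\def\qe{\mathbb{Q}}
\def\M{\mathcal M}
\def\S{\mathcal S}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\closedSpan{\overline{\operatorname{sp}}\,}

\title{Separable determination without Toru\'nczyk's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~C\'uth proved that rich families and suitable models yield the same separable determination results in Banach spaces. His proof and its later extension to metric spaces both depend on Toru\'nczyk's topological classification of Banach spaces. We give an elementary proof, valid in every metric space, which only requires well-ordering the space and taking the first point of each ball. The argument also covers $\omega$-monotone mappings and answers a further question of C\'uth and Kalenda.
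\end{abstract}
\maketitle

For a nonempty topological space $X$, write $\S(X)$ for the collection of its closed separable subspaces; if $X$ is a Banach space, subspaces are required to be linear. A separable determination theorem asserts that $X$ has a given property exactly when the members of some large subfamily of $\S(X)$ have it. Two meanings of ``large'' are in common use. The first is due to J.~M.~Borwein and W.~B.~Moors \cite{BM}.

\begin{definition}
A family $\F\subset\S(X)$ is \emph{cofinal} if every separable subspace of $X$ lies in some member of $\F$. It is \emph{$\sigma$-closed} if $\overline{\bigcup_i F_i}\in\F$ whenever $F_1\subset F_2\subset\cdots$ are members of $\F$. A family with both properties is \emph{rich}.
\end{definition}

The second comes from set theory, see \cite{C12,C18}. Given a finite list of formulas $\Phi$ and a countable set $Y$, a \emph{suitable model} $M\prec(\Phi;Y)$ is a countable set $M\supset Y$ for which all formulas of $\Phi$ are absolute (absoluteness is recalled in Section~\ref{s:models}). For any set $M$ we put $X_M:=\overline{X\cap M}$.

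\begin{definition}
A family $\F\subset\S(X)$ is \emph{large in the sense of suitable models} if it equals $\{X_M\setsep M\prec(\Phi;Y)\}$ for some such $\Phi$ and $Y$.
\end{definition}

Our purpose is to give a simple proof of the following result. For Banach spaces, together with part (i) for topological spaces, it is the main theorem of M.~C\'uth's paper \cite{C18}. Part (ii) was extended to metrizable spaces by L.~Candido, M.~C\'uth and O.~Smetana \cite[Remark~10]{CCS}.

\begin{thm}\label{t:main1}
Let $X$ be a Banach space or a topological space, and let $\F\subset\S(X)$.
\begin{enumerate}[\upshape (i)]
\item If $\F$ is rich, then it has a subfamily which is large in the sense of suitable models.
\item If $X$ is metrizable and $\F$ is large in the sense of suitable models, then $\F$ has a rich subfamily.
\end{enumerate}
\end{thm}

Part (i) goes back to C\'uth and O.~Kalenda \cite[Proposition~3.1]{CK}. The substance of the theorem is (ii), and the obstacle there is $\sigma$-closedness: an increasing sequence of spaces $X_{M_i}$ need not come from an increasing sequence of models $M_i$. C\'uth and Kalenda overcame this in Banach spaces with a fundamental minimal system, by using only Skolem hulls of subsets of the system, and similarly in spaces of density $\aleph_1$ \cite[Theorem~2.7]{CK}. In \cite{C18} their result is transported from Hilbert spaces to all Banach spaces by the deep theorem of H.~Toru\'nczyk \cite{T} that infinite-dimensional Banach spaces of equal density are homeomorphic. In \cite{CCS} a metric space is first embedded in its Lipschitz-free space, and Toru\'nczyk's theorem is applied to the latter.

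We keep the Skolem hulls of \cite{CK}, but use no homeomorphism, no auxiliary space and no linear structure. The point is that the role of a minimal system can be played, in any well-ordered metric space, by the set of first points of open balls. This is Lemma~\ref{l:key}, whose proof is one application of the triangle inequality. The only results we quote are the reflection theorem and the Tarski--Vaught test, which are also used in the earlier proofs.

A third meaning of ``large'' was introduced in \cite{C18}.

\begin{definition}
A map $\phi$ sending countable subsets of $X$ to countable subsets of $X$ is \emph{$\omega$-monotone} if it preserves inclusions and unions of increasing sequences. A family $\F\subset\S(X)$ is \emph{large in the sense of $\omega$-monotone mappings} if $\F=\{\overline{\phi(C)}\setsep C\subset X\text{ countable}\}$ for an $\omega$-monotone $\phi$ satisfying $C\subset\phi(C)$ for all $C$.
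\end{definition}

The second equivalence proved in \cite{C18}, again for Banach spaces and through Toru\'nczyk's theorem, comes out of the same argument.

\begin{thm}\label{t:main2}
Let $X$ be a Banach space or a topological space, and let $\F\subset\S(X)$.
\begin{enumerate}[\upshape (i)]
\item If $\F$ is rich, then it has a subfamily which is large in the sense of $\omega$-monotone mappings.
\item If $X$ is metrizable and $\F$ is large in the sense of $\omega$-monotone mappings, then $\F$ has a rich subfamily.
\end{enumerate}
\end{thm}

Theorems~\ref{t:main1} and~\ref{t:main2} are proved in Sections~\ref{s:models} and~\ref{s:monotone}. Of the three questions raised in \cite{CK}, two were settled in \cite{C18}. In Section~\ref{s:question} we show that Lemma~\ref{l:key} settles the other one.

We close the introduction with some conventions. The closed linear span of a separable set is separable, so a family of closed separable linear subspaces of a Banach space is rich in the linear sense if and only if it is rich in the topological sense. As both theorems only assert the existence of subfamilies, their Banach space versions are special cases of the topological ones. Accordingly, in Sections~\ref{s:models} and~\ref{s:monotone} a subspace is just a subset. We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and $[A]^{<\omega}$, $[A]^{\le\omega}$ for the families of finite and of at most countable subsets of $A$. An \emph{operation} on a set $R$ is a map $g:R^k\to R$ with $0\le k<\omega$, and $M\subset R$ is \emph{closed under} $g$ if $g(M^k)\subset M$. For $k=0$ the operation is a \emph{constant}, and this condition says that its value belongs to $M$.

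\section{Comparing rich families with suitable models}\label{s:models}

This section contains the proof of Theorem~\ref{t:main1}. As in \cite{C18}, part (ii) is obtained in a stronger form, Theorem~\ref{t:nice}, in which the rich family is order isomorphic to a family of models.

We first recall what is needed from logic. Formulas are those of set theory, with $\forall$ treated as an abbreviation for $\neg\exists\neg$. A formula is \emph{absolute} for a set $N$ if, for all values of its free variables in $N$, restricting its quantifiers to $N$ does not change its truth value. As usual, statements about arbitrary finite lists of formulas are theorem schemes. The following are the reflection theorem and the Tarski--Vaught test, see \cite[Chapter~IV, Theorem~7.4 and Lemma~7.3]{Kun}.

\begin{fact}\label{f:logic}
Let $\Phi$ be a finite list of formulas containing all subformulas of its members.
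\begin{enumerate}[\upshape (a)]
\item Every set is a subset of a set $R$ for which all formulas of $\Phi$ are absolute.
\item All formulas of $\Phi$ are absolute for a nonempty set $N$ if and only if, for each member of $\Phi$ of the form $\exists z\,\psi(z,y_1,\dots,y_k)$ and each $\bar a\in N^k$,
\[
\exists z\ \psi(z,\bar a)\implies\exists z\in N\ \psi(z,\bar a).
\]
\end{enumerate}
\end{fact}

Here is the observation which replaces Toru\'nczyk's theorem.

\begin{lemma}\label{l:key}
In every metric space $X$ there are a dense set $D$ and maps $p_n:X\to X$, $n\in\en$, such that
\[
D\cap\overline C\subset C\qquad\text{whenever $C\subset X$ is closed under all $p_n$.}
\]
\end{lemma}

\begin{proof}
Well-order $X$ and put
\[
p_n(x):=\min B(x,1/n),\qquad D:=\{\min U\setsep U\text{ is an open ball in }X\}.
\]
The set $D$ meets every ball, so it is dense. Let $C$ be closed under all $p_n$, and suppose that $d=\min U$ lies in $\overline C$, where $U$ is an open ball. Choose $n$ with $B(d,2/n)\subset U$, and then $x\in C\cap B(d,1/n)$. We have $d\in B(x,1/n)\subset U$. Being the first point of $U$, the point $d$ is also the first point of $B(x,1/n)$. Thus $d=p_n(x)\in C$.
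\end{proof}

The set $D$ itself is classical: it is the usual dense left-separated subspace, cf.\ \cite{J}, and a linear analogue of it appears in the density $\aleph_1$ case of \cite[Theorem~2.7]{CK}. Combining a well-ordering with small balls is also familiar from M.~E.~Rudin's proof that metric spaces are paracompact \cite{R}. We now apply the hull construction of \cite{CK} to subsets of $D$.

\begin{proposition}\label{p:hulls}
Let $X$ be a metric space and $\G$ a countable family of operations on a set $R\supset X$. Then there is a family $\M$ of countable subsets of $R$, each closed under $\G$, such that $\{X_M\setsep M\in\M\}$ is rich and
\begin{equation}\label{e:order}
M\subset N\iff X_M\subset X_N\qquad\text{for all }M,N\in\M.
\end{equation}
\end{proposition}

\begin{proof}
Take $D$ and $p_n$ from Lemma~\ref{l:key}. Extend each $p_n$ by the identity on $R\setminus X$ and add it to $\G$. For $A\subset R$, let $H(A)$ be the smallest subset of $R$ which contains $A$ and is closed under $\G$. It is countable if $A$ is. Put
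\[
\M:=\{H(A)\setsep A\in[D]^{\le\omega}\}.
\]
Suppose that $M,N\in\M$ satisfy $X_M\subset X_N$, and write $M=H(A)$ with $A\subset D$. By Lemma~\ref{l:key}, applied to $C=X\cap N$,
\[
A\subset D\cap X_M\subset D\cap X_N\subset N,
\]
and hence $M=H(A)\subset N$. The other implication in \eqref{e:order} is trivial.

Since $D$ is dense and $X$ is metric, every separable subspace of $X$ is contained in $\overline A\subset X_{H(A)}$ for some countable $A\subset D$. This gives cofinality.

Finally, let $X_{M_1}\subset X_{M_2}\subset\cdots$, where $M_i=H(A_i)$ and $A_i\in[D]^{\le\omega}$. By \eqref{e:order} the sets $M_i$ increase, so their union $M$ is closed under $\G$. Therefore $M=H(\bigcup_i A_i)\in\M$, and $\overline{\bigcup_i X_{M_i}}=X_M$. This gives $\sigma$-closedness.
\end{proof}

In the terminology of \cite{CK,C18}, the next statement says that suitable models generate nice rich families in every metrizable space.

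\begin{thm}\label{t:nice}
Let $X$ be a metrizable space, $\Phi$ a finite list of formulas and $Y$ a countable set. Then there is a family $\M$ of suitable models $M\prec(\Phi;Y)$ such that $\{X_M\setsep M\in\M\}$ is rich and \eqref{e:order} holds.
\end{thm}

\begin{proof}
Enlarging $\Phi$ and $Y$, we may assume that $\Phi$ contains all subformulas of its members and that $Y\ne\emptyset$. Take $R\supset X\cup Y$ as in Fact~\ref{f:logic}(a). By Fact~\ref{f:logic}(b), each formula $\exists z\,\psi(z,y_1,\dots,y_k)$ of $\Phi$ has a Skolem function $g:R^k\to R$; that is, $\psi(g(\bar a),\bar a)$ holds whenever $\bar a\in R^k$ and $\exists z\,\psi(z,\bar a)$. Let $\G$ consist of one such function for each of these formulas, and of the elements of $Y$ as constants. By Fact~\ref{f:logic}(b) again, every countable $M\subset R$ closed under $\G$ satisfies $M\prec(\Phi;Y)$. Now apply Proposition~\ref{p:hulls}.
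\end{proof}

This already proves part (ii) of Theorem~\ref{t:main1}. For completeness we also prove part (i). We use a variant of the argument of \cite[Proposition~3.1]{CK}, organized by the recursion over finite sets which is standard for closed unbounded families, cf.\ \cite{Kue}.

\begin{lemma}\label{l:finite}
Let $\F$ be a rich family in a topological space $X$. There are maps $f_n:[X]^{<\omega}\to X$, $n\in\en$, such that for every countable $C\subset X$ the set
\[
E(C):=\{f_n(s)\setsep n\in\en,\ s\in[C]^{<\omega}\}
\]
satisfies $C\subset\overline{E(C)}\in\F$.
\end{lemma}

\begin{proof}
Using cofinality and recursion on $|s|$, choose for each finite $s\subset X$ a nonempty $F_s\in\F$ containing $s\cup\bigcup_{t\subsetneq s}F_t$. Let $\{f_n(s)\setsep n\in\en\}$ be a dense subset of $F_s$. Write $C$ as the union of finite sets $s_1\subset s_2\subset\cdots$. Then $\overline{E(C)}=\overline{\bigcup_i F_{s_i}}$. This set contains $C$, and it belongs to $\F$ because the sets $F_{s_i}$ increase.
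\end{proof}

\begin{lemma}\label{l:closed}
There is a finite list of formulas $\Phi_0$ such that, for every countable $Y$, every $M\prec(\Phi_0;Y)$ is closed under $(a,b)\mapsto a\cup\{b\}$ and under each function $f\in M$ of one or two variables, wherever $f$ is defined.
\end{lemma}

\begin{proof}
Let $\Phi_0$ consist of the formulas $\psi$ and $\exists z\,\psi$, where $\psi$ is any of
\[
z=a\cup\{b\},\qquad (a,z)\in f,\qquad ((a,b),z)\in f,
\]
written out in the language of set theory. If the parameters are in $M$ and some $z$ satisfies $\psi$, then by the absoluteness of $\exists z\,\psi$ and $\psi$ some $z\in M$ satisfies $\psi$. In each of the cases considered, this $z$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
(i) Take the maps $f_n$ from Lemma~\ref{l:finite} and put $Y:=\{\emptyset,f_1,f_2,\dots\}$. Let $M\prec(\Phi_0;Y)$ and $C:=X\cap M$. By Lemma~\ref{l:closed}, every finite $s\subset C$ belongs to $M$, and then so does every $f_n(s)$. Hence $E(C)\subset C\subset\overline{E(C)}$, and $X_M=\overline{E(C)}\in\F$. Thus $\{X_M\setsep M\prec(\Phi_0;Y)\}\subset\F$.

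(ii) If $\F=\{X_M\setsep M\prec(\Phi;Y)\}$, then the rich family given by Theorem~\ref{t:nice} is contained in~$\F$.
\end{proof}

\begin{remark}
The proof of \eqref{e:order} does not use countability. If $A$ is allowed to range over all subsets of $D$, the same argument shows that the family of spaces $X_{H(A)}$ is stable under closures of nonempty up-directed unions, and that every subset of $X$ of density at most $\kappa$, with $\kappa$ infinite, lies in such a space of density at most $\kappa$. So Toru\'nczyk's theorem can also be removed from the version for uncountable models in \cite[Theorem~7(3)]{CCS}.
\end{remark}

\section{Comparing rich families with $\omega$-monotone mappings}\label{s:monotone}

Here we deduce Theorem~\ref{t:main2} from Proposition~\ref{p:hulls} and Lemma~\ref{l:finite}. Neither of them involves formulas, so no logic is needed.

\begin{proof}[Proof of Theorem~\ref{t:main2}]
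(i) With $E$ as in Lemma~\ref{l:finite}, put $\phi(C):=C\cup E(C)$. A finite subset of the union of an increasing sequence lies in one of its terms, so $\phi$ is $\omega$-monotone. Moreover, $\overline{\phi(C)}=\overline{E(C)}\in\F$ for every countable $C\subset X$.

(ii) Let $\phi$ be a map defining $\F$. Choose operations $g_{k,n}:X^k\to X$, for $k,n\ge1$, with
\[
\phi(\{x_1,\dots,x_k\})=\{g_{k,n}(x_1,\dots,x_k)\setsep n\ge 1\},
\]
and let $\G$ consist of these operations and one constant. A countable $M\subset X$ closed under $\G$ is the union of nonempty finite sets $s_1\subset s_2\subset\cdots$, so
\[
M\subset\phi(M)=\bigcup_i\phi(s_i)\subset M.
\]
Thus $X_M=\overline{\phi(M)}\in\F$. Proposition~\ref{p:hulls} with $R=X$ now yields a rich subfamily of $\F$.
\end{proof}

\section{A question of C\'uth and Kalenda}\label{s:question}

C\'uth and Kalenda showed that the conclusion of Theorem~\ref{t:nice} holds in any real Banach space which has a system of vectors as in the corollary below. They asked whether the existence of such a system is also necessary \cite[Question~1 of the arXiv version]{CK}. The answer is positive, because such a system always exists.

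\begin{corollary}
For every real Banach space $X$ there are a linearly dense system $(x_i)_{i\in I}$ in $X$, a finite list of formulas $\Phi$ and a countable set $Y$ such that, for all $M\prec(\Phi;Y)$ and $i\in I$,
\[
x_i\in\closedSpan\{x_j\setsep j\in I\cap M\}\implies i\in M.
\]
\end{corollary}

\begin{proof}
Take $D$ and $p_n$ from Lemma~\ref{l:key}, and put $I:=D$, $x_d:=d$ and $\Phi:=\Phi_0$. Let $Y$ consist of the zero vector, the addition of $X$, the maps $x\mapsto qx$ for $q\in\qe$, and the maps $p_n$. If $M\prec(\Phi;Y)$, then by Lemma~\ref{l:closed} the set $X\cap M$ is a $\qe$-linear subspace closed under all $p_n$. Hence $X_M$ is a closed linear subspace, and Lemma~\ref{l:key} gives
\[
D\cap\closedSpan(D\cap M)\subset D\cap X_M\subset M.\qedhere
\]
\end{proof}

\end{document}
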